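# Concurrent Kleene Algebra with Hypotheses: from Interpolation to a Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent Kleene algebra (CKA) is complete and decidable, and facts about specific programs can be added to it as hypotheses. Kappé, Brunet, Silva, Wagemaker and Zanasi asked which hypotheses preserve these two properties. We answer this for finite sets of hypotheses $e\le w$, with $e$ a regular expression and $w$ a word, that avoid the empty word and admit a reduction in Kleene algebra. The resulting theory is complete if and only if it is decidable, if and only if Gischer's interpolation lemma survives the hypotheses. Otherwise it has no recursively enumerable axiomatisation. This happens already for the single hypothesis $cd\le ab$, because derivations conserve a winding number. As applications, we classify all single hypotheses between non-empty words, and show that every non-trivial finite set of equations between words of length at least two makes CKA undecidable.

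## 1 Introduction

Kleene algebra (KA) axiomatises equivalence of regular expressions [13]. *Concurrent Kleene algebra* (CKA) [8] adds a parallel composition, which is related to sequential composition by the exchange law. Its axioms are complete for subsumption-closed languages of series-parallel pomsets [12], and its equational theory is decidable [3].

Reasoning about a particular program requires facts about its primitive actions. These are supplied as *hypotheses*. In the sequential setting there is a general method for handling them: one finds a *reduction*, which computes the effect of the hypotheses on expressions, and then appeals to completeness of KA [4,5,6,14,20].

Kappé, Brunet, Silva, Wagemaker and Zanasi [11] carried this method over to CKA, and used it to add Boolean observations. They can combine a sequential reduction with the exchange law when each left-hand side is a letter or $1$. Hypotheses whose right-hand side is a letter can be treated in a similar way [10,22]. The authors of [11] would like to lift sequential reductions in general, and they leave the identification of larger tractable classes as an open problem.

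We determine exactly when lifting is possible for *strict* hypotheses. These have the form $e\le w$, where $w$ is a non-empty word and $e$ is a regular expression that does not accept the empty word. Our contributions are as follows.

- We prove a dichotomy (Section 4). Let $H$ be a finite set of strict hypotheses with a sequential reduction. If $H$ satisfies an interpolation property on words, then CKA with $H$ is complete and decidable. If not, its valid inequations are $\Pi^0_1$-hard and its provable inequations are undecidable. The negative half holds even without a sequential reduction.
- We apply the dichotomy to hypotheses between words (Section 5). We list all single hypotheses $u\le v$ between non-empty words that keep CKA complete or decidable. We also show that no non-trivial finite set of equations between words of length at least two does so.

An example shows how little is needed for failure. Consider
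$$cd\le ab.$$
In KA this hypothesis is harmless: given an automaton, add a $cd$-path beside every $ab$-path. In CKA, the letters $a$ and $b$ may belong to different threads, and these must synchronise before the hypothesis applies. Let a server thread synchronise in this way with three clients, in some order. The order is a walk on a triangle. We show that a certain inequation, which records these synchronisations, is derivable exactly when the walk has winding number zero. Four threads can therefore count without bound, and undecidability follows.

Routine proofs are collected in Appendix A.

## 2 Preliminaries

We fix a countably infinite alphabet $\Sigma$, so that fresh letters are always available.

**Pomsets.** A *pomset* is an isomorphism class of finite posets labelled in $\Sigma$. Its elements are called *events*. The *series-parallel* pomsets are built from the empty pomset $1$ and the letters by sequential composition $\cdot$ and parallel composition $\parallel$. Sequential composition binds more tightly. From now on, all pomsets are series-parallel.

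We use two standard facts [7]. Every subset of the events of a pomset induces a series-parallel pomset. A pomset with at least two events and a connected comparability graph is a sequential composition of two non-empty pomsets.

We write $U\sqsubseteq V$ if $U$ arises from $V$ by adding order. Words are identified with totally ordered pomsets, and $\mathrm{Sh}(v,v')$ is the set of shuffles of the words $v$ and $v'$.

A *context* $C$ is a pomset with one hole, and $C[U]$ is the result of plugging in $U$. A *chain module* is a non-empty chain $M$ of events such that every other event is below all of $M$, above all of $M$, or incomparable with all of $M$. For a non-empty word $w$, a pomset has the form $C[w]$ exactly when it has a chain module labelled $w$.

**CKA: syntax and semantics.** Terms are given by
$$e,f::=0\mid 1\mid a\in\Sigma\mid e+f\mid e\cdot f\mid e\parallel f\mid e^*.$$
A term without $\parallel$ is *sequential*. The language $[\![e]\!]$ is obtained by lifting the operations to sets of pomsets. We read pomsets as terms where convenient.

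The congruence $\equiv$ is generated by the axioms of KA, together with the axioms stating that $\parallel$ is associative and commutative, has unit $1$, is annihilated by $0$ and distributes over $+$. We write $e\leqq f$ for $e+f\equiv f$.

**Hypotheses.** We follow [11]. A *hypothesis* is an inequation $e\le f$ between terms, and an equation stands for two inequations. Adding a set $H$ of hypotheses to the axioms gives relations $\equiv^H$ and $\leqq^H$. The closure $L{\downarrow}^H$ is the least $K\supseteq L$ such that $C[[\![f]\!]]\subseteq K$ implies $C[[\![e]\!]]\subseteq K$, for all $e\le f\in H$ and all contexts $C$. The exchange law is the set
$$\mathsf{exch}=\{(e\parallel f)(g\parallel h)\le eg\parallel fh : e,f,g,h\text{ terms}\}.$$

A *reduction* for $H$ is a map $\rho$ on terms with $\rho(e)\equiv^H e$ and $[\![\rho(e)]\!]=[\![e]\!]{\downarrow}^H$. In [11] this is called a strong reduction to $\emptyset$. A *sequential reduction* is such a map on sequential terms, with the equivalence derived from $H$ in KA.

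**Theorem 2.1 ([3,11,12,16]).**

1. We have $e\equiv f$ if and only if $[\![e]\!]=[\![f]\!]$, and this is decidable.
2. If $e\equiv^H f$, then $[\![e]\!]{\downarrow}^H=[\![f]\!]{\downarrow}^H$.
3. The set $L{\downarrow}^{\mathsf{exch}}$ is the downward closure of $L$ under $\sqsubseteq$, and $\mathsf{exch}$ has a computable reduction $\xi$.

**Definition 2.2.** A hypothesis $e\le w$ is *strict* if $e$ is sequential, $1\notin[\![e]\!]$, and $w$ is a non-empty word.

These are the grounded hypotheses of [11] that do not erase. *Throughout, $H$ is a finite set of strict hypotheses.*

We abbreviate $L{\downarrow}^{H\cup\mathsf{exch}}$ to ${\Downarrow}L$. An inequation $e\le f$ is *valid* if $[\![e]\!]\subseteq{\Downarrow}[\![f]\!]$, and *provable* if $e\leqq^{H\cup\mathsf{exch}}f$. Provable inequations are valid. We call $H\cup\mathsf{exch}$ *complete* if the converse holds.

## 3 Derivations

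Our arguments follow individual events as the hypotheses are applied. We therefore describe closure as a rewriting process.

**Definition 3.1.** A *derivation* is a sequence $W_0,\dots,W_N$ of labelled series-parallel posets in which each step is of one of two kinds.

- An *ordering step* keeps the events and adds order, possibly none.
- A *rewriting step* chooses $e\le w\in H$ and $u\in[\![e]\!]$. It replaces a chain module labelled $w$, the *redex*, by a chain of new events labelled $u$.

We write $U\preceq V$ if some derivation leads from $V$ to $U$.

The relation $\preceq$ is preserved by both compositions. On words it is ordinary string rewriting.

**Lemma 3.2.** We have ${\Downarrow}L=\{U:U\preceq V\text{ for some }V\in L\}$. The set $L{\downarrow}^H$ consists of the pomsets reachable from $L$ by rewriting steps alone. If $U\preceq V$, then $U\le V$ is provable.

In a rewriting step, each new event *descends* from each event of the redex. Every other event descends from itself, and we extend descent transitively. Three facts are immediate. The first uses strictness.

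- **(D1)** Every event has a descendant at each later time and an ancestor at each earlier time.
- **(D2)** If an event is below (above) an event that is never rewritten, then so are its descendants.
- **(D3)** Let $A$ be a set of events of $W_t$. If no later redex contains both a descendant of $A$ and a non-descendant, then the descendants of $A$ form a derivation of their own.

An event is *central* if it is comparable with all events. A chain module that contains a central event consists of central events. So does a chain module that meets both factors of a composition $X\cdot Y$.

**Lemma 3.3.** Let $W_0,\dots,W_N$ be a derivation in which $W_N$ has no central event.

1. If $W_t=X\cdot Y$ and $s\ge t$, then $W_s=X_s\cdot Y_s$, where $X_s\preceq X$ and $Y_s\preceq Y$ consist of the descendants of $X$ and $Y$.
2. If $W_{t+1}$ arises by a rewriting step, then each sequential factorisation of $W_{t+1}$ comes in this way from one of $W_t$.

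*Proof.* Descendants of central events are central, so by (D1) no $W_t$ has a central event. Hence no redex meets both factors, and the first claim follows by induction on $s$. For the same reason, no factorisation of $W_{t+1}$ separates the new events. Undoing the step gives the second claim. ∎

In general, steps on central events can be postponed. This gives the following.

**Lemma 3.4.** For all languages $L$ and $K$,
$${\Downarrow}(L\cdot K)=({\Downarrow}L\cdot{\Downarrow}K){\downarrow}^H\qquad\text{and}\qquad{\Downarrow}(L^*)=(({\Downarrow}L)^*){\downarrow}^H.$$

Next, consider a derivation from $v\parallel v'$, where $v$ and $v'$ are words. An event is *mixed* if it has ancestors in both $v$ and $v'$. Otherwise it is *red* if it descends from $v$, and *blue* if it descends from $v'$.

**Lemma 3.5.** Let $v$ and $v'$ be words.

1. A word $u$ satisfies $u\preceq v\parallel v'$ if and only if $u\preceq w$ for some $w\in\mathrm{Sh}(\bar v,\bar v')$ with $\bar v\preceq v$ and $\bar v'\preceq v'$.
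2. Suppose a derivation from $v\parallel v'$ reaches $X\cdot Y$, and one of $X$ and $Y$ has no mixed event. Then there are words with $xy\preceq v$, $\ x'y'\preceq v'$, $\ X\preceq x\parallel x'$ and $Y\preceq y\parallel y'$.

*Proof.* We show by induction that each stage $W$ has a companion $\bar W$, all of whose events are red or blue, such that
$$W=P_0w_1P_1\cdots w_kP_k,\qquad\bar W=P_0\bar w_1P_1\cdots\bar w_kP_k,$$
and the following hold:

- the $w_j\preceq\bar w_j$ are non-empty words;
- the events of the $w_j$ are exactly the mixed events of $W$;
- the red events of $\bar W$ form a word $\bar v\preceq v$, and the blue events form a word $\bar v'\preceq v'$.

Initially $k=0$. An ordering step acts inside the $P_j$, and we copy it to $\bar W$.

A redex that is entirely red lies inside one $P_j$. It is then a chain module of $\bar W$, and hence a factor of $\bar v$. We copy the step to $\bar W$. The same applies to a blue redex.

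Any other redex contains a mixed event, or events of both colours. Mixed events are central, and events of the same colour are comparable. So every event is comparable with some event of the redex, and the redex is central. Together with the $w_j$ that it meets, it forms a word $z$ that is a sequential factor of $W$. The corresponding factor of $\bar W$ is a word $\bar z\succeq z$. We take $z$, with the redex rewritten, as one new $w_j$, and $\bar z$ as its companion. This completes the induction.

If $W$ is a word, then so is $\bar W$, and $W\preceq\bar W\in\mathrm{Sh}(\bar v,\bar v')$. This proves one direction of the first claim, and the other is clear.

In the second claim, the factorisation $X\cdot Y$ splits no $w_j$. Hence $\bar W=\bar X\cdot\bar Y$ with $X\preceq\bar X$ and $Y\preceq\bar Y$. Let $x,x'$ be the red and blue parts of $\bar X$, and $y,y'$ those of $\bar Y$. ∎

## 4 The Dichotomy

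Gischer's interpolation lemma [7] says that a sequential factorisation of a pomset subsumed by $V\parallel V'$ comes from factorisations of pomsets subsumed by $V$ and $V'$. It is a key tool in the completeness proof for CKA [12]. Our criterion asks that it remain true of words once the hypotheses are added.

**Definition 4.1.** The set $H$ *interpolates* if, for all words with $uu'\preceq v\parallel v'$, there are words $x,y,x',y'$ such that
$$xy\preceq v,\qquad x'y'\preceq v',\qquad u\preceq x\parallel x',\qquad u'\preceq y\parallel y'.$$

By Lemma 3.5(1), this is a condition on string rewriting and shuffles only.

**Example 4.2.** The set $\{cd\le ab\}$ does not interpolate. We have $cd\preceq a\parallel b$. But $x$ would have to be $a$ or $1$, and $x'$ would have to be $b$ or $1$, so $c\preceq x\parallel x'$ is impossible.

By a *machine* we mean a deterministic two-counter machine started with both counters zero. It may accept, reject, or run forever. Non-acceptance is $\Pi^0_1$-complete, and no decidable set separates the accepting machines from the rejecting ones [17].

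**Definition 4.3.** The set $H$ is *tractable* if $H\cup\mathsf{exch}$ has a computable reduction. It is *intractable* if from each machine one can compute an inequation that is

- invalid if the machine accepts,
- valid if the machine does not accept, and
- provable if the machine rejects.

If $H$ is tractable, then $H\cup\mathsf{exch}$ is complete and validity is decidable, by Theorem 2.1.

If $H$ is intractable, then validity is $\Pi^0_1$-hard. So no recursively enumerable proof system is sound and complete, and in particular $H\cup\mathsf{exch}$ is incomplete. Moreover, every set that lies between the provable and the valid inequations is undecidable. This use of inseparability follows [1,15].

**Theorem 4.4 (Dichotomy).** Let $H$ be a finite set of strict hypotheses.

1. If $H$ interpolates and has a sequential reduction, then $H$ is tractable.
2. If $H$ does not interpolate, then $H$ is intractable.

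Hence, if $H$ has a sequential reduction, the following are equivalent: $H$ interpolates; $H$ is tractable; $H\cup\mathsf{exch}$ is complete; validity is decidable; provability is decidable.

We prove the first part in Section 4.1 and the second in Sections 4.2 and 4.3.

### 4.1 Interpolation suffices

Suppose that $H$ interpolates, and that $a_1\cdots a_n\preceq v\parallel v'$ for letters $a_i$. Applying Definition 4.1 repeatedly, and then Lemma 3.5(1) to each letter, gives words with
$$a_i\preceq w_i\in\mathrm{Sh}(x_i,x_i'),\qquad x_1\cdots x_n\preceq v,\qquad x_1'\cdots x_n'\preceq v'.\tag{1}$$

**Lemma 4.5.** If $H$ interpolates, then ${\Downarrow}(L\parallel K)=\big(({\Downarrow}L\parallel{\Downarrow}K){\downarrow}^{\mathsf{exch}}\big){\downarrow}^H$.

*Proof.* The inclusion from right to left is clear. For the other, call $\hat U$ an *expansion* of $U$ if it arises by replacing each event, labelled $a$ say, by a word $w\succeq a$. In that case $U\in\{\hat U\}{\downarrow}^H$.

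It suffices to prove the following claim. If $U\preceq V\parallel V'$, then some expansion $\hat U$ can be coloured red and blue so that the red part is $\preceq V$ and the blue part is $\preceq V'$. Indeed, $\hat U$ is subsumed by the parallel composition of its two parts.

We use induction on the derivation. For $V\parallel V'$ itself, take the trivial expansion. After an ordering step, keep the same words and colours. Both parts can only gain order.

Now suppose $C[w]$ is rewritten to $C[a_1\cdots a_n]$. The given expansion has the form $\hat C[\hat w]$ with $w\preceq\hat w$. Let $v$ and $v'$ be the red and blue parts of $\hat w$. Then $a_1\cdots a_n\preceq v\parallel v'$, so (1) applies. Take the expansion $\hat C[w_1\cdots w_n]$, with the $x_i$ red and the $x_i'$ blue.

If $v$ is empty, then so are the $x_i$, and the red part is unchanged. Otherwise $v$ is a chain module of the red part, and it is replaced by $x_1\cdots x_n\preceq v$. So the red part is still $\preceq V$. The blue part is treated in the same way. ∎

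We also need to extend a sequential reduction to all terms, in the absence of the exchange law. This is stated in [11] for grounded hypotheses. The argument there treats $\parallel$ only at the top of a term, so we prove the case we need in the appendix.

**Lemma 4.6.** If $H$ has a sequential reduction, then $H$ has a computable reduction $\rho$.

*Proof of Theorem 4.4(1).* Define $\theta(e)=\rho(e)$ when $e$ is $0$, $1$ or a letter, and
$$\begin{aligned}\theta(e+f)&=\theta(e)+\theta(f),&\theta(e\cdot f)&=\rho(\theta(e)\cdot\theta(f)),\\ \theta(e^*)&=\rho(\theta(e)^*),&\theta(e\parallel f)&=\rho(\xi(\theta(e)\parallel\theta(f))).\end{aligned}$$
By induction, $\theta(e)\equiv^{H\cup\mathsf{exch}}e$. Lemmas 3.2, 3.4 and 4.5 give $[\![\theta(e)]\!]={\Downarrow}[\![e]\!]$, again by induction. ∎

### 4.2 A winding number

Now suppose that $H$ does not interpolate. Fix words with $uu'\preceq v\parallel v'$ for which Definition 4.1 fails. All four are non-empty, since otherwise $x,y,x',y'$ exist trivially. The reader may think of $u,u',v,v'$ as the letters $c,d,a,b$ of Example 4.2.

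We use *markers*, which are letters that occur neither in $H$ nor in these four words. Markers are never rewritten. There is a finite set $\Delta$ of *server* markers. For each *client* $p\in\mathbb Z_3$ there are three further markers $\ell_p$, $r_p$ and $o_p$.

**Definition 4.7.** A *closed walk* is a sequence $\pi=p_0\,\delta_1\,p_1\cdots\delta_n\,p_n$ with $n\ge2$, $\delta_i\in\Delta$, $p_i\in\mathbb Z_3$, $p_{i-1}\ne p_i$ and $p_n=p_0$. Let $\sigma(p,q)\in\{-1,0,1\}$ be congruent to $q-p$ modulo $3$. The *degree* of $\pi$ is
$$\deg\pi=\sum_{i=1}^n\sigma(p_{i-1},p_i).$$

We associate two pomsets with $\pi$. Let $q_i$ be the client different from $p_{i-1}$ and $p_i$, and put
$$B_i=u'\,r_{p_{i-1}}\,\delta_i\,\ell_{p_i}\,u\ \parallel\ o_{q_i},\qquad U_\pi=B_1\cdots B_n.$$
Each *block* $B_i$ has one marker of the server and one marker of each client.

The server thread is the word $S_\pi=\delta_1v\delta_2v\cdots v\delta_n$. The thread $T^p_\pi$ of client $p$ lists the $n$ markers of $p$ in block order, with $v'$ inserted after the $i$-th marker whenever $0<i<n$ and $p_i=p$. So each $v'$ stands between an $\ell_p$ and an $r_p$. With $p=p_0$, put
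$$V_\pi=u'\,(S_\pi\parallel T^p_\pi)\,u\ \parallel\ T^{p+1}_\pi\ \parallel\ T^{p+2}_\pi.$$

**Example 4.8.** Take $H=\{cd\le ab\}$ and the walk $0\,m\,1\,m\,2\,m\,0$, which has degree $3$. Then
$$\begin{aligned}U_\pi&=(d\,r_0\,m\,\ell_1\,c\parallel o_2)\,(d\,r_1\,m\,\ell_2\,c\parallel o_0)\,(d\,r_2\,m\,\ell_0\,c\parallel o_1),\\ V_\pi&=d\,(m\,a\,m\,a\,m\parallel r_0\,o_0\,\ell_0)\,c\ \parallel\ \ell_1\,b\,r_1\,o_1\ \parallel\ o_2\,\ell_2\,b\,r_2.\end{aligned}$$
One would like to join each $a$ to its $b$, rewrite both pairs, and add the remaining order. By the next lemma, this cannot be done through series-parallel pomsets.

**Lemma 4.9 (Winding).** We have $U_\pi\preceq V_\pi$ if and only if $\deg\pi=0$.

*Proof.* Suppose first that $V_\pi=W_0,\dots,W_N=U_\pi$ is a derivation. The markers of each thread form a chain in $V_\pi$. So the $i$-th marker of each thread ends up in $B_i$, and we call it a marker of block $i$ at all times.

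*Stations.* We divide the other events of $V_\pi$ into *stations* $0,\dots,n$. Station $0$ is the initial $u'$, and station $n$ is the final $u$. For $0<i<n$, station $i$ consists of the copies of $v$ and $v'$ that lie between the markers of blocks $i$ and $i+1$. The blocks *adjacent* to station $i$ are $i$ and $i+1$, when they exist.

By (D2), the descendants of station $i$ in $U_\pi$ lie in the $u$ of $B_i$ or the $u'$ of $B_{i+1}$. These sets are disjoint for different $i$. By (D1), no redex therefore contains descendants of two stations, and every non-marker event of $W_t$ belongs to exactly one station. By (D3), each station $0<i<n$ carries its own derivation, from $v\parallel v'$ to $uu'$.

Call an event a *link* if it belongs to station $0$ or $n$, or if it is a mixed event of another station. By (D2), we have:

> (a) Every event of station $i$ is comparable with some marker of each adjacent block. A link of station $i$ is comparable with both the server's marker and the marker of client $p_i$ in each adjacent block.

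*Cuts.* The pomset $U_\pi$ has no central event, and its sequential factorisations are the cuts between blocks. So Lemma 3.3 applies. Let $I_t$ be the set of $i\in\{0,\dots,n\}$ such that $W_t=X\cdot Y$, where the final descendants of $X$ form $B_1\cdots B_i$.

Every sequential factorisation of $W_t$ is of this kind. We have $I_0=\{0,n\}$, $\ I_t\subseteq I_{t+1}$ and $I_N=\{0,\dots,n\}$, and only ordering steps enlarge $I_t$. We claim:

> (b) If $0<i<n$ and $W_t=X\cdot Y$ witnesses $i\in I_t$, then both $X$ and $Y$ contain a link of station $i$.

Indeed, the derivation of station $i$ has reached $X^i\cdot Y^i$, where $X^i$ and $Y^i$ are the events of that station in $X$ and $Y$. By Lemma 3.3(1) and (D3), we have $u\preceq X^i$ and $u'\preceq Y^i$. If one of the two had no mixed event, Lemma 3.5(2) would supply the words $x,y,x',y'$ that we assumed not to exist.

*The invariant.* Let $\omega_t$ be the sum of $\sigma(p_j,p_k)$ over all consecutive elements $j<k$ of $I_t$. Then $\omega_0=0$ and $\omega_N=\deg\pi$. We show that an ordering step does not change $\omega_t$.

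Let $j<k$ be consecutive in $I_t$, and put $J=I_{t+1}\cap[j,k]$. Let $F$ be the factor of $W_t$ between the cuts $j$ and $k$. It contains the markers of blocks $j+1,\dots,k$ and all events of the stations strictly between $j$ and $k$. Its remaining events belong to stations $j$ and $k$.

The factor $F$ contains a link of station $i$ for every $i\in J$. For $i\in\{j,k\}$, this follows from (b) at time $t$, or from the definition of links if $i\in\{0,n\}$. For the other $i\in J$, it follows from (b) at time $t+1$, because an ordering step keeps the events.

Suppose that $p_i$ takes all three values as $i$ ranges over $J$. The markers of each thread in $F$ form a chain. By (a), the links connect all three client chains to the server chain, and every other event of $F$ is comparable with a marker of $F$. So the comparability graph of $F$ is connected, and $F$ is a sequential composition of two non-empty pomsets. This contradicts that $j$ and $k$ are consecutive in $I_t$.

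Hence all $p_i$ with $i\in J$ lie in some set $\{q,q+1\}$. On this set $\sigma(p,p')=\chi(p')-\chi(p)$, where $\chi(q)=0$ and $\chi(q+1)=1$. The contribution of $J$ to $\omega_{t+1}$ therefore telescopes to $\sigma(p_j,p_k)$. Thus $\omega_{t+1}=\omega_t$, and $\deg\pi=0$.

*The converse.* Let $\deg\pi=0$ and $p=p_0$. We use induction on $n$. Let $h_i$ be the sum of the first $i$ terms of $\deg\pi$.

Suppose $h_i=0$ for some $0<i<n$. Then $p_i=p$, and $\pi$ is the concatenation of closed walks $\pi'$ and $\pi''$ of degree $0$. We have
$$S_\pi\parallel T^p_\pi\ \sqsupseteq\ (S_{\pi'}\parallel T^p_{\pi'})\,(v\parallel v')\,(S_{\pi''}\parallel T^p_{\pi''})\ \succeq\ (S_{\pi'}\parallel T^p_{\pi'})\,u\,u'\,(S_{\pi''}\parallel T^p_{\pi''}).$$
Cutting between $u$ and $u'$, and cutting the other two threads after their $i$-th markers, gives $V_\pi\succeq V_{\pi'}V_{\pi''}$. The induction hypothesis finishes this case.

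Otherwise $h_1=h_{n-1}$, so $p_1=p_{n-1}=q$, say. Let $s$ be the third client. If $n>2$, removing the first and last step of $\pi$ leaves a closed walk $\pi'$ of degree $0$, and we put $K=u'(S_{\pi'}\parallel T^q_{\pi'})u$. If $n=2$, we read $K$, $T^p_{\pi'}$, $T^s_{\pi'}$, $U_{\pi'}$ and $V_{\pi'}$ as $1$. Applying $v\parallel v'\succeq uu'$ at stations $1$ and $n-1$ gives
$$S_\pi\parallel T^q_\pi\ \succeq\ \delta_1\ell_qu\cdot K\cdot u'r_q\delta_n.$$
Since $T^p_\pi=r_pT^p_{\pi'}\ell_p$ and $T^s_\pi=o_sT^s_{\pi'}o_s$, we obtain
$$\begin{aligned}V_\pi&\sqsupseteq u'(S_\pi\parallel T^q_\pi\parallel T^p_\pi)u\ \parallel\ T^s_\pi\\ &\succeq u'r_p\delta_1\ell_qu\cdot(K\parallel T^p_{\pi'})\cdot u'r_q\delta_n\ell_pu\ \parallel\ o_sT^s_{\pi'}o_s\\ &\sqsupseteq B_1\cdot V_{\pi'}\cdot B_n.\end{aligned}$$
By induction, the last pomset is $\succeq B_1U_{\pi'}B_n=U_\pi$. ∎

The invariant is the degree argument behind Sperner's lemma [21]. The successive cuts subdivide a polygon whose vertices are coloured by the $p_i$, and no face can carry all three colours.

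### 4.3 From winding to undecidability

We use the classical technique of recognising the invalid computations of a machine [2], in the following form.

Let each letter of a finite alphabet $\Delta$ have a *weight* in $\{-1,0,1\}$, and extend weights additively to words. A *test* is a tuple $(L_1,\alpha,L_2,\beta,L_3)$, where the $L_k\subseteq\Delta^*$ are regular, $1\notin L_2$, and $\alpha,\beta$ are letters of opposite non-zero weights. A *split* of a word $w$ for this test is a factorisation
$$w=x\,\alpha^iz\beta^j\,y\qquad\text{with }x\in L_1,\ z\in L_2,\ y\in L_3.$$

**Lemma 4.10.** From a machine one can compute $\Delta$, a regular language $R\subseteq\Delta^*$ and finitely many tests such that the following hold.

1. If the machine accepts, then for some $w\in R$, every split of $w$ has $z$ of weight $0$ and $i\ne j$.
2. If the machine does not accept, then every $w\in R$ has a split with $z$ of weight $0$ and $i=j$.
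3. If the machine rejects, then the splits in (2) can be chosen with $\alpha^iz\beta^i$ in a fixed finite set.

*Proof of Theorem 4.4(2).* Use the alphabet $\Delta$ of Lemma 4.10 for the server markers. Code a letter $\delta$ of weight $1$, $-1$ or $0$ by the closed walk
$$0\,\delta\,1\,\delta\,2\,\delta\,0,\qquad0\,\delta\,2\,\delta\,1\,\delta\,0,\qquad\text{or}\qquad0\,\delta\,1\,\delta\,0,$$
respectively. By concatenation, a non-empty word $w$ gives a closed walk $\pi(w)$, whose degree is three times the weight of $w$.

Put $U(w)=U_{\pi(w)}$ and $U(1)=1$. The map $U$ is a homomorphism, so for regular $L$ there is a term $U(L)$ denoting the image of $L$. The sequence of server markers in $U(w)$ determines $w$.

For regular $L\subseteq\Delta^+$, let $s_L$ be a sequential term denoting $\{S_{\pi(w)}:w\in L\}$. Let $t_p=(o_p+\ell_pv'r_p)^*$, and
$$G(L)=u'\,(s_L\parallel r_0t_0\ell_0)\,u\ \parallel\ t_1\ \parallel\ t_2.$$
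Then $V_{\pi(w)}\in[\![G(L)]\!]$ for every $w\in L$. Moreover, a pomset in $[\![G(L)]\!]$ is determined by the marker sequences of its four threads.

We assign to the machine the inequation
$$U(R)\ \le\ \sum U(L_1)\cdot G(\alpha^*L_2\beta^*)\cdot U(L_3),\tag{2}$$
where the sum ranges over the tests.

Suppose the machine does not accept. Each $w\in R$ has a split $xmy$ whose middle part $m=\alpha^iz\beta^i$ has weight $0$. By Lemma 4.9, $U(w)\preceq U(x)V_{\pi(m)}U(y)$. So (2) is valid.

Suppose the machine rejects. Then finitely many words $m$ suffice. By Theorem 2.1(1), $U(R)$ is provably below a finite sum of terms $U(L_1)U(m)U(L_3)$, with $m\in\alpha^*L_2\beta^*$ of weight $0$. By Lemmas 3.2 and 4.9, each $U(m)\le G(\alpha^*L_2\beta^*)$ is provable. So (2) is provable.

Finally, suppose the machine accepts, and take $w$ from Lemma 4.10(1). Assume that $U(w)\preceq U(x)\,V\,U(y)$, where $x\in L_1$, $y\in L_3$ and $V\in[\![G(\alpha^*L_2\beta^*)]\!]$ for some test. Let $S_{\pi(m)}$ be the server thread of $V$.

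Reading the server markers gives $w=xmy$, which is a split. By Lemma 3.3(1), the descendants of $V$ form a product of consecutive blocks of $U(w)$, and the server markers identify this product as $U(m)$. So $U(m)\preceq V$. The marker sequences of $V$ are then those of $U(m)$, whence $V=V_{\pi(m)}$.

By Lemma 4.9, $m$ has weight $0$. This is impossible, because $m=\alpha^iz\beta^j$ with $z$ of weight $0$ and $i\ne j$. So (2) is invalid. ∎

The left side of (2) never runs more than two threads in parallel, and the right side never more than four.

## 5 Instantiation to Word Hypotheses

For hypotheses between words we can decide the criterion in two natural cases. Neither theorem assumes a sequential reduction.

**Theorem 5.1.** Let $u\ne v$ be non-empty words. The set $\{u\le v\}$ is tractable in each of the following cases, and intractable otherwise.

1. The word $u$ is a letter.
2. The word $v$ is a letter $a$, and $u$ is $x$, $ax$, $xa$ or $(ax)^ka$, where $k\ge1$ and $x$ is a word not containing $a$.
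3. For distinct letters $a,b$ and some $i,j\ge1$, we have $u=a^i\,ba\,b^j$ and $v=a^{i+1}b^{j+1}$.

**Theorem 5.2.** Let $H$ be a finite set of equations between words of length at least two, not all of the form $w=w$. Then $H$ is intractable.

Thus $abab\le aabb$ keeps CKA complete and decidable, while $cd\le ab$, $\ aba\le aab$ and $ab=ba$ do not. The last of these is decidable in KA [23].

*First step: establishing interpolation.* Call a rewriting step *refining* if its redex is a single event, and *merging* if it creates a single event.

**Lemma 5.3.** Suppose that, whenever $u\preceq w$ for words, $u$ can be reached from $w$ by refining steps followed by merging steps. Then $H$ interpolates.

*Proof.* Let $uu'\preceq v\parallel v'$. By Lemma 3.5(1), $uu'\preceq w$ for a shuffle $w$ of words below $v$ and $v'$. The refining steps turn $w$ into another such shuffle $w'$. As the remaining steps are merging, $w'=w_1w_2$ with $u\preceq w_1$ and $u'\preceq w_2$. Cutting the two shuffled words at this position gives $x,y,x',y'$. ∎

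A second useful condition is the following property of words.

> **(S)** If $u\preceq w\in\mathrm{Sh}(v,v')$, then $u\in\mathrm{Sh}(\bar v,\bar v')$ for some $\bar v\preceq v$ and $\bar v'\preceq v'$.

To establish (S), it is enough to check it when $u\le w$ is a hypothesis, since it is preserved by adding a context and by composing steps. By Lemma 3.5(1), (S) implies interpolation.

Conversely, suppose that $H$ interpolates and no left-hand side is a letter. Then $w_i=a_i$ in (1), so (S) holds. In this case, Lemma 3.5(1) shows that every word below $v\parallel v'$ is a shuffle of words below $v$ and $v'$.

*Second step: counting.* An interpolating set can still be intractable if its closure counts. The next lemma is in the spirit of Iwama's undecidability result for shuffle expressions [9].

**Lemma 5.4.** Let $H$ be an interpolating set of word hypotheses $u\le w$ with $|u|\ge\max(2,|w|)$. Suppose there are a sequential term $g$ and words $\mu,\kappa,\nu$ such that, for all $m,n\geq 0$,
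$$\mu^m\kappa\nu^n\in{\Downarrow}[\![g]\!]\iff m=n.$$
Then $H$ is intractable.

*Third step: long sides.* We write $\Psi(w)$ for the vector of letter counts of $w$.

**Lemma 5.5.** Let $H$ be an interpolating set of hypotheses between words of length at least two.

1. For words, $u\preceq w$ implies $\Psi(u)=\Psi(w)$.
2. If $w$ is a shortest word with some $u\preceq w$, $u\ne w$, then $w=a^{i+1}b^{j+1}$ and $u=a^i\,ba\,b^j$ for some $a\ne b$ and $i,j\ge0$.

*Proof.* Property (S) holds, and no letter can be rewritten. If $u\preceq aw'$, then $u$ is therefore a shuffle of $a$ and a word below $w'$. The first claim follows by induction on length.

For the second claim, let $s<t$ be the first and last positions at which $u$ and $w$ differ. Delete any position $k$ from $w$. By (S) and minimality, the result also arises from $u$ by deleting some position $k'$.

The words $u$ and $w$ agree outside the closed interval between $k$ and $k'$, so this interval contains $s$ and $t$. Hence no $k$ lies strictly between $s$ and $t$. So $t=s+1$, and $w=x\,ab\,y$ and $u=x\,ba\,y$ with $a\ne b$.

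Take $k=1$. Then $k'\ge t$, and for each $m<s$ the letters satisfy $w_m=u_m=w_{m+1}$. Hence $x\in a^*$. Symmetrically, $y\in b^*$. ∎

If moreover $i=0$ or $j=0$, then $H$ is intractable. To see this, take $(\mu,\nu)=(b,ab^j)$ if $i=0$, and $(\mu,\nu)=(a^ib,a)$ if $j=0$. In both cases $\mu\nu\preceq\nu\mu$, so $\mu^n\nu^n\preceq(\nu\mu)^n$. The vectors $\Psi(\mu)$ and $\Psi(\nu)$ are linearly independent, so $\mu^m\nu^n\preceq(\nu\mu)^k$ forces $m=n=k$. Lemma 5.4 applies with $\kappa=1$ and $g=(\nu\mu)^*$.

*Last step: the classification.* We need one more lemma, which is proved by standard automaton constructions.

**Lemma 5.6.** In each of the three cases of Theorem 5.1, the set $\{u\le v\}$ has a sequential reduction.

*Proof of Theorem 5.2.* By Theorem 4.4(2), we may assume that $H$ interpolates. Take $u$ and $w$ as in Lemma 5.5(2). Since $\preceq$ is symmetric on words, the lemma also applies with $u$ and $w$ exchanged. So $u$ consists of just two runs of equal letters, which forces $i=j=0$. We have just seen that $H$ is then intractable. ∎

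*Proof of Theorem 5.1.* In cases (1) and (2), interpolation follows from Lemma 5.3.

In case (3) we check (S). Colour the letters of $a^{i+1}b^{j+1}$ red and blue. If only one colour occurs, apply the hypothesis to the word of that colour. Otherwise some $a$ and some $b$ have different colours. Permuting the colours among the $a$'s and among the $b$'s changes neither the red word nor the blue word. So we may assume that the last $a$ and the first $b$ have different colours. Swapping them shows that $u$ is a shuffle of the same two words.

All three cases are therefore tractable, by Lemma 5.6 and Theorem 4.4(1).

Now assume that none of them applies. By Theorem 4.4(2), we may assume interpolation. If both sides have length at least two, Lemma 5.5(2) applies to $u\preceq v$. Since case (3) is excluded, $i=0$ or $j=0$, and the set is intractable.

It remains to treat $v=a$ and $u=x_0ax_1\cdots ax_k$, where $k\ge1$ and the $x_t$ do not contain $a$. We apply Lemma 5.4 with $g=\kappa=a$ and a factorisation $u=\mu a\nu$. Certainly $\mu^na\nu^n\preceq a$. We must choose the factorisation so that $\mu^ma\nu^n\preceq a$ forces $m=n$. There are three possibilities.

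- Suppose $k=1$. Then $\mu=x_0$ and $\nu=x_1$ are non-empty, and the words below $a$ are exactly the $\mu^na\nu^n$.
- Suppose $k\ge2$ and $x_0\ne1$; the case $x_k\ne1$ is symmetric. Take $\mu=x_0$. Then $\Psi(\mu)$ and $\Psi(\nu)$ are linearly independent, and each step adds $\Psi(\mu)+\Psi(\nu)$ to the letter counts. So $m=n$.
- Suppose $x_0=x_k=1$ and $x_t\ne x_1$ for some $1<t<k$. Take $\mu=ax_1$. Each step adds $x_1,\dots,x_{k-1}$ to the multiset of gaps between consecutive $a$'s. Counting the gaps equal to $x_t$ shows that $n$ steps were made. Counting all gaps then gives $m=n$. ∎

Equations with a letter on one side can be tractable, as the following example shows.

**Example 5.7.** Let $s_1,\dots,s_k$ be assignments of constants to one variable, and let $H$ consist of the equations $s_ms_n=s_n$. These are the two-sided form of a law that motivates hypotheses in [11], and they lie outside the factorisation lemma given there.

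Rewriting acts separately on each maximal factor over $s_1,\dots,s_k$, and preserves its last letter. If two such factors $ws$ and $u$ end in the same letter $s$, then $ws$ can be refined to $wu$ and then merged to $u$. So $H$ interpolates, by Lemma 5.3. A sequential reduction is given in the appendix. Hence $H$ is tractable.

## 6 Discussion

For strict hypotheses with a sequential reduction, Theorem 4.4 settles the lifting problem of [11]. It also shows that the reduction method loses nothing on this class: when the method fails, no effective proof system succeeds.

The theorem explains why the earlier positive results [10,11,22] needed a single letter on one side. Refining and merging are each compatible with the exchange law. The difficulty arises when a merge across threads must precede a refinement. In particular, tractability is not closed under unions. The hypotheses $z\le ab$ and $cd\le z$ are each tractable by Theorem 5.1, but their union fails to interpolate, as in Example 4.2.

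Undecidability results for hypotheses in KA [1,6,15] rely on closures that do not preserve regularity. Theorem 4.4(2) also applies when the sequential closure is regular, and there the counting comes from the requirement that intermediate pomsets be series-parallel. A gap between series-parallel derivations and a more liberal criterion also separates the logic BV from pomset logic [19]. We do not use that result.

Three restrictions remain. First, our hardness proofs use letters that do not occur in the hypotheses. Second, we do not treat hypotheses that involve the empty word, parallel composition, or sums on the right. The framework of [18] gives all of these a canonical model, so the same question can be asked about them. Third, we leave open the general case of interpolating sets without a sequential reduction. Lemma 5.4 handles those that arise in Section 5.

## A Omitted Proofs

**Proof of Lemma 3.2.** The right-hand side of a strict hypothesis denotes a single word. So a language is closed under $H$ exactly when it is closed under rewriting steps. By Theorem 2.1(3), it is closed under $\mathsf{exch}$ exactly when it is closed under ordering steps. This gives the first two claims.

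A rewriting step is provable by congruence. An ordering step is provable because $\mathsf{exch}$ is complete, by Theorem 2.1(1) and (3). ∎

**Proof of Lemma 3.4.** The inclusions from right to left are clear. Call a rewriting step *central* if its redex is central. Such a step has the form $AwB\to AuB$.

Suppose it is followed by an ordering step or a non-central rewriting step. The second step acts on $A$ and $B$ separately, so it can be performed first. The step on $w$ remains central. Hence every derivation can be rearranged so that all central steps come last.

In a derivation from $V_1\cdots V_n$, the earlier steps then act within the factors. They reach a pomset $V_1'\cdots V_n'$ with $V_i'\preceq V_i$, and only rewriting steps follow. This proves both inclusions from left to right. ∎

**Proof of Lemma 4.6.** We first show that there is a computable sequential reduction $\rho_0$. Given $e$, enumerate the terms $g$ that are equivalent to $e$ in KA with $H$. Stop when $[\![g]\!]$ contains $[\![e]\!]$ and is closed under $H$. Both conditions are decidable for regular languages and finite $H$. The search ends by assumption, and soundness gives $[\![g]\!]=[\![e]\!]{\downarrow}^H$.

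Call a term *proper* if, in each subterm $g\parallel h$, neither $g$ nor $h$ accepts $1$. By structural induction, every term is effectively equivalent to $e$ or $e+1$, for some proper $e$ that does not accept $1$. The induction uses distributivity and $(e+1)^*\equiv1+ee^*$. It therefore suffices to define $\rho$ on proper terms, which we do by induction on size.

Write $e=e_0[\,g_i\parallel h_i\,/\,z_i\,]$, where $e_0$ is sequential and the $z_i$ are fresh letters. Put
$$\rho(e)=\rho_0(e_0)[\,\rho(g_i)\parallel\rho(h_i)\,/\,z_i\,].$$
Substituting for letters that do not occur in $H$ preserves $\equiv^H$, so $\rho(e)\equiv^He$.

A pomset in $[\![e]\!]$ has the form
$$w_0\,(A_1\parallel A_1')\,w_1\cdots(A_n\parallel A_n')\,w_n,$$
where the $w_j$ are words and the $A_j,A_j'$ are non-empty.

Consider a chain module that meets $A_j$. It contains no event of $A_j'$. Nor does it contain an event outside $A_j\parallel A_j'$, for then an event of $A_j'$ would be comparable with only part of the module. So each redex lies inside one $w_j$, $A_j$ or $A_j'$.

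Strictness keeps the operands non-empty, so these parts are rewritten independently throughout. By induction, the pomsets obtained in this way are exactly those of $[\![\rho(e)]\!]$. ∎

**Proof of Lemma 4.10.** We assume that each non-halting state increments a counter, decrements a counter, or tests a counter for zero. We also assume that a zero counter is never decremented.

Let $\Delta$ consist of a letter $\mathtt i$ of weight $1$, a letter $\mathtt d$ of weight $-1$, and the states and a separator $\diamond$, all of weight $0$. A *record* is a word
$$q\ \mathtt i^{k}\diamond\mathtt d^{k'}\diamond\mathtt i^{l}\diamond\mathtt d^{l'}\diamond,$$
where $q$ is a state. We call its four powers *runs*; they may be empty. The configuration $(q,k,l)$ is coded by the record with $k'=k$ and $l'=l$.

Let $R$ consist of the sequences of records that satisfy three conditions:

- the first record codes the initial configuration;
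- the last record has the accepting state;
- each later state is the one the machine enters from the preceding record, judging by its state and by whether $k$ and $l$ are zero.

This language is regular.

Every run, except the two $\mathtt i$-runs of the first record, has a *source* and an *offset* $d\in\{-1,0,1\}$. The source of a $\mathtt d$-run is the $\mathtt i$-run just before it, and the offset is $0$. The source of an $\mathtt i$-run is the $\mathtt d$-run of the same counter in the preceding record. Its offset is the change that the state of that record makes to the counter.

A run is *correct* if its length is the length of its source plus the offset. A word of $R$ codes an accepting computation exactly when all these runs are correct.

We design the tests so that the splits $x\,\alpha^iz\beta^j\,y$ of a word in $R$ are exactly the factorisations with the following properties:

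- $\beta^j$ is a prefix of a run, $\alpha^i$ is a suffix of its source, and $z$ is the word between these two runs;
- if $m$ and $n$ are the numbers of letters left over in the source and in the run, then $\min(m,n)=0$ and $n\ne m+d$.

The second property depends only on $d$ and on the values of $m$ and $n$ capped at $2$. So, for each kind of run and each of finitely many cases, the requirements are separate regular conditions on $x$, $z$ and $y$. These conditions are the tests. A run is incorrect exactly when it has a split with $i=j$.

If the machine accepts, let $w$ code its computation. All runs are correct, so every split has $i\ne j$. Apart from letters of weight $0$, the word $z$ contains at most one $\mathtt i$-run and the $\mathtt d$-run after it. So $z$ has weight $0$.

If the machine does not accept, each $w\in R$ has a leftmost incorrect run. Take its split with $i=j$. The part of $w$ before that run is a prefix of the code of the actual computation. So $z$ has weight $0$, and $\alpha^iz$ is a factor of that code. If the machine rejects, the code is finite, and only finitely many words $\alpha^iz\beta^i$ arise. ∎

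**Proof of Lemma 5.4.** Take $\Delta$, $R$ and the tests from Lemma 4.10. We choose the letters of $\Delta$, and one more letter $\#$, to be fresh, and call them markers. Code $\delta\in\Delta$ by
$$\hat\delta=\delta\,\mu\,\#\,\kappa\,\#\,\nu\,\#,$$
and extend the coding to words. The factors between consecutive markers are called *slots*.

For a split $w=x\alpha^iz\beta^jy$, form a word $t$ from $\hat w$ by emptying certain slots:

- the $\mu$-slot of each of the $i$ displayed letters $\alpha$;
- the $\kappa$-slot of the first letter of $z$;
- the $\nu$-slot of each of the $j$ displayed letters $\beta$.

As the split ranges over all splits of all words, these words $t$ form a regular language. Let $h$ be a sequential term for it, and let $\hat R$ be a term for the coding of $R$. We assign to the machine the inequation $\hat R\le h\parallel g$.

For a split with $i=j$ we have $\hat w\sqsubseteq t\parallel\mu^i\kappa\nu^i$, and $\mu^i\kappa\nu^i\in{\Downarrow}[\![g]\!]$. So the inequation is valid if the machine does not accept.

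If the machine rejects, then $i$ can be bounded by some $N$. By completeness of $\mathsf{exch}$,
$$\hat R\ \leqq^{\mathsf{exch}}\ h\parallel\sum_{i\le N}\mu^i\kappa\nu^i.$$
Each summand is provably below $g$, by Lemma 3.2. So the inequation is provable.

Finally, let the machine accept, and take $w$ from Lemma 4.10(1). Suppose that $\hat w\preceq t\parallel s$ with $t\in[\![h]\!]$ and $s\in[\![g]\!]$. No left-hand side is a letter, so (S) holds. Hence $\hat w\in\mathrm{Sh}(\bar t,\bar s)$ for some $\bar t\preceq t$ and $\bar s\preceq s$.

All markers come from $\bar t$, so $t$ arises from a split of $w$. Rewriting acts on the slots of $t$ separately. It leaves an empty slot empty, and it never shortens a slot. So $\bar t$ fills every slot of $\hat w$ except those that were emptied, and $\bar s=\mu^i\kappa\nu^j$. Since $\bar s\in{\Downarrow}[\![g]\!]$, we get $i=j$. This contradicts the choice of $w$, so the inequation is invalid. ∎

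**Proof of Lemma 5.6 and of the reduction in Example 5.7.** We use the standard method of adding paths to an automaton; see [4,6,14].

Take an automaton for $e$, and let $e_q$ be a term for the language of state $q$. Then $be_q\leqq e_p$ for each transition $p\xrightarrow{b}q$, and $1\leqq e_q$ for each accepting $q$. By [13], any family of terms that satisfies these inequations under $H$ provably bounds the terms extracted from the automaton.

Suppose $u\le v\in H$ and there is a $v$-path from $p$ to $q$. Add a $u$-path from $p$ to $q$ through fresh states. Assign $u''e_q$ to the fresh state from which the suffix $u''$ of $u$ remains to be read. The inequations still hold under $H$, so the term of the new automaton is equivalent to $e$ in KA with $H$. If, after finitely many additions, every $v$-path has a $u$-path beside it, then the language is closed under $H$. We have then computed a sequential reduction of $e$.

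In case (1), no states are added, so the process terminates.

In case (3), one round suffices. A $v$-path that used a new transition would pass through the middle $b$ or the middle $a$ of a new path labelled $a^i\,ba\,b^j$. Because $i,j\ge1$, that letter would form a run of length one in $v$. But both runs of $v$ have length at least two.

In case (2), the words below $a$ are denoted by $a+x$, $\ ax^*$, $\ x^*a$ and $((ax)^k)^*a$, respectively. Each of these terms is equivalent to $a$ under $H$, directly in the first case and by a fixpoint axiom in the others. Substituting it for $a$ is a sequential reduction.

In Example 5.7, first add transitions for the hypotheses $s_n\le s_ms_n$, as in case (1). For each word of $[\![e]\!]$, the result contains the word obtained by shortening each maximal factor over $s_1,\dots,s_k$ to its last letter. Then substitute $(s_1+\cdots+s_k)^*s_n$ for each $s_n$. This substitution preserves equivalence under $H$, and the resulting language is exactly $[\![e]\!]{\downarrow}^H$. ∎
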